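# Green functions of a dense Bose gas at finite temperature without anomalous averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The retarded Green functions of a repulsive Bose gas are found in the thermodynamic limit, with a proved error bound, when the range of the potential contains many particles. No operator is replaced by a C-number, and neither condensation nor symmetry breaking is assumed. The density–density function is shown to equal the random-phase expression, pointwise in the wave vector. The bound is uniform from weak to arbitrarily strong coupling, and for temperatures up to any fixed multiple of the condensation temperature. At weak coupling the pole is the Bogolyubov spectrum with the thermal condensate density. Below the condensation temperature the one-particle function has the same pole, so the gap proposed by Bobrov and Trigger is absent.

PACS: 05.30.Jp, 03.75.Kk

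## I. Introduction

Bogolyubov's theory [1] treats the zero-momentum operators $a_0,a_0^+$ as numbers, which introduces anomalous averages. Bobrov and Trigger [2] avoided them by treating only $a_0^+a_0$ as a number. They truncated the equations of motion at $T\to0$ and obtained the density–density and one-particle Green functions

$$\chi(q,z)=\frac{2n_0\varepsilon_q}{z^2-\omega^2(q)},\qquad \omega(q)=\sqrt{\varepsilon_q^2+2n_0u(q)\varepsilon_q},\tag{1}$$

$$g(q,z)=\frac1{z-E_q},\qquad E_q=\varepsilon_q+n_0u(q).\tag{2}$$

Here $n_0$ is the condensate density and $u$ is the Fourier transform of the potential. The discarded terms were not estimated.

The gap $n_0u(0)$ in (2) conflicts with diagram theory [3]. That theory uses the disputed substitution, so it does not settle the question. At finite temperature, Lee and Yang [4] predicted the spectrum (1) with $n_0=n_0(T)$, and Szépfalusy and Kondor [5] developed the random-phase approximation. These derivations are also formal.

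The Bogolyubov spectrum has been proved in a fixed box [6], and in boxes whose size is limited by a power of the density [7]. The rigorous result closest to ours is that of Deuchert, Nam and Napiórkowski [8], who justified the Lee–Yang picture for the mean-field Gibbs state in a fixed box. Time-dependent thermal correlations on a torus have been obtained in the classical-field limit [9]. In the thermodynamic limit, recent work treats the Hartree evolution of almost fully condensed states [10], condensation and depletion of the dilute gas [11], and the first perturbative correction to the phonon energy [12]. To our knowledge, the equilibrium Green functions have not been derived in that limit with a macroscopic thermal cloud present.

We derive them with a single large parameter, the number of particles within the range of the potential. The volume tends to infinity first. Theorem 1 (Sec. IV) states that

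$$\chi\simeq\frac{\Pi}{1-u(q)\Pi},\qquad \Pi(q,z)=\frac{2n_0\varepsilon_q}{z^2-\varepsilon_q^2}+\int\frac{d^3p}{(2\pi)^3}\,\frac{f^{id}_p-f^{id}_{p+q}}{z+\varepsilon_p-\varepsilon_{p+q}},\tag{3}$$

where $n_0$ and $f^{id}$ refer to the ideal gas at the same density and temperature. Formula (1) is a limiting case. Theorem 2 (Sec. V) states that, at weak coupling and below the condensation temperature, (2) must be replaced by

$$g\simeq\frac{z+E_q}{z^2-\omega^2(q)}.\tag{4}$$

The expressions (3) and (4) are known [1,4,5]; what is new is their proof. We bound each discarded term by its double commutator with the Hamiltonian. This is a local quantity, so no information on long-range correlations is needed. Such commutators are familiar from sum rules and the Bogolyubov inequality [13]. We also use the standard energy–entropy and relative-entropy inequalities [14]. In Sec. V the condensate amplitude is kept as an operator, as in number-conserving and quasi-condensate theories [15].

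## II. Statistical operator and equilibrium averages

We set $\hbar=2m=k_B=1$ and take the range of the potential as the unit of length. In a periodic cube of volume $V$,

$$H=H_0+\frac12\iint U(x-x')\psi^+(x)\psi^+(x')\psi(x')\psi(x)\,dx\,dx',\qquad H_0=\sum_p\varepsilon_pa_p^+a_p,\quad\varepsilon_p=p^2.\tag{5}$$

Averages refer to the state $\mathcal G\propto e^{-K/T}$, where $K=H-\mu N$ and $\mu$ is fixed by $\langle N\rangle=nV$. This state is a mixture of canonical ensembles, so all anomalous averages vanish.

Write $U=c^2v/n$ with $\int v=1$, so that $c^2=nu(0)$. The fixed profile $v\in C^{60}$ is even and supported in the unit ball. We assume that $v$ and its Fourier transform $w$ satisfy

$$v\ge0,\qquad w(k)\ge w_0(1+|k|)^{-\ell}\tag{6}$$

for some $w_0>0$ and $\ell\ge15$. An example is the normalized 16-fold convolution of $(1-16|x|)_+^2$. Indeed, the transform of $(1-|x|)_+^2$ is $8\pi(2k+k\cos k-3\sin k)/k^5$, which is positive and of order $k^{-4}$.

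With $\int_p=\int d^3p/(2\pi)^3$, the ideal-gas quantities are

$$T_0=4\pi\Big(\frac n{\zeta(3/2)}\Big)^{2/3},\qquad n_0=n\Big[1-\Big(\frac T{T_0}\Big)^{3/2}\Big]_+,\qquad f_p^{id}=\frac1{e^{(p^2-\mu_0)/T}-1},\tag{7}$$

where $\mu_0\le0$ is fixed by $n_0+\int_pf^{id}_p=n$.

We fix $\theta$ and allow all $c\ge1$ and all $0<T\le\theta T_0$. Constants $C$ depend only on $v$ and $\theta$. Throughout, $n$ is large and $V$ exceeds a bound depending on $n,T,c$. For $\Lambda\ge2$ we consider wave vectors of the box and complex frequencies with

$$\Lambda^{-1}\le|q|\le\Lambda,\qquad |z|\le\Lambda c,\qquad \operatorname{Im}z\ge c/\Lambda.\tag{8}$$

### Spectral inequalities

Let $K_j$ be the eigenvalues of $K$, let $P_j$ be the Gibbs weights, and put $\omega_{jk}=K_k-K_j$ and $\mathcal LX=[X,K]$. The retarded Green function and its equation of motion are

$$\langle\langle X|Y\rangle\rangle=\sum_{jk}X_{jk}Y_{kj}\frac{P_j-P_k}{z-\omega_{jk}},\qquad\langle\langle(z-\mathcal L)X|Y\rangle\rangle=\langle[X,Y]\rangle.\tag{9}$$

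We put $\rho_q=\sum_pa^+_{p-q}a_p$, $\chi=V^{-1}\langle\langle\rho_q|\rho_q^+\rangle\rangle$, $g=\langle\langle a_q|a_q^+\rangle\rangle$ and $f_p=\langle a_p^+a_p\rangle$. At finite $V$ all moments of $N$ and $H_0$ are finite, which justifies the spectral sums below.

The quantity

$$\mathcal E(X)=\langle[\mathcal LX,X^+]\rangle=\sum_{jk}|X_{jk}|^2e_{jk},\qquad e_{jk}=\omega_{jk}(P_j-P_k)\ge0,\tag{10}$$

is the square of a seminorm, and $\mathcal E(X^+)=\mathcal E(X)$. The Schwarz inequality for $\langle\langle\mathcal LX|Y\rangle\rangle$, together with (9), gives

$$|\langle\langle X|Y\rangle\rangle|\le\frac{|\langle[X,Y]\rangle|}{\operatorname{Im}z}+\frac{\sqrt{\mathcal E(X)\mathcal E(Y)}}{(\operatorname{Im}z)^2}.\tag{11}$$

Direct commutation gives

$$\mathcal E(\rho_q)=2\varepsilon_qnV,\qquad\mathcal E(a_q)=\varepsilon_q+c^2-\mu+V^{-1}\sum_pu(p-q)f_p.\tag{12}$$

Since $\mathcal E(a_0)\ge0$, we have $\mu\le2c^2$.

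For $E\ge0$ and real $\omega$ one has $\omega\le E+Te^{-E/T}(e^{\omega/T}-1)$. Since $P_j=P_ke^{\omega_{jk}/T}$, it follows that

$$\langle X^+\mathcal LX\rangle\le E\langle X^+X\rangle+Te^{-E/T}\langle[X,X^+]\rangle.\tag{13}$$

### Local number of particles

Let $N_B$ be the number of particles in a ball $B$. We show that for a unit ball and every $m\ge2$,

$$\langle N_B^m\rangle\le C_mn^m.\tag{14}$$

Choose balls $B_1\subsetneq B_0$ centered at the origin, of radius less than 1, with $v(x-x')\ge v(0)/2$ for $x,x'\in B_0$. Take three smooth, compactly supported functions with values in $[0,1]$:

- $\vartheta_0$ equals 1 on $B_1$ and is supported in $B_0$;
- $\vartheta$ equals 1 for $|x|\le2$;
- $J_0$ equals 1 on $[1/2,2]$ and is supported in $(1/4,3)$.

For $M\ge n$ define

$$\mathcal N=\sum_i\vartheta(x_i)^2,\quad J=J_0(\mathcal N/M),\quad\kappa=\frac{c^2M}n,\quad y(p)=\frac\kappa{p^2+\kappa},\quad\tilde a_p=V^{-1/2}\!\int e^{-ipx}\vartheta_0\psi\,dx.$$

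Let $\pi_M$ be the probability that $M/4\le\mathcal N\le4M$. We apply (13) to $X_p=J\tilde a_p$ with $E=p^2/2$, multiply by $y(p)$ and sum over $p$.

Because $\tilde a_p$ lowers $\mathcal N$ by one,

$$[X_p,X_p^+]=V^{-1}\|\vartheta_0\|^2J^2+\big(J(\mathcal N)^2-J(\mathcal N-1)^2\big)\tilde a_p^+\tilde a_p.$$

Also $\sum_p\tilde a_p^+\tilde a_p\le\mathcal N$ and $y\le\min(1,\kappa/p^2)$. The last term of (13) therefore contributes at most $C(\kappa T^{3/2}+T)\pi_M\le C\kappa n\pi_M$.

On the left of (13), $\mathcal LX_p=[J,H_0]\tilde a_p+J\mathcal L\tilde a_p$. The Hermitian part of $J[J,H_0]$ is $-\sum_i|\nabla_iJ|^2\ge-C/M$, so the first term contributes at least $-C\pi_M$. The second term contributes the Gibbs average over $j$ of

$$\operatorname{Re}\big(\xi,\;y\,\vartheta_0\,(p^2+\Phi-\mu)\Psi\big),\qquad\Psi(x)=J\psi(x)|j\rangle,\quad\xi=\vartheta_0\Psi.$$

Here $p=-i\nabla_x$, and $\Phi(x)=\sum_iU(x-x_i)$ is the potential of the remaining particles. The average of $\int_{B_0}\|\Psi\|^2dx$ is at most $4M\pi_M$. Moving $\vartheta_0$ through $p^2$ costs $C\kappa^{1/2}M\pi_M$, since $\|y\nabla\|\le\kappa^{1/2}$. The term with $\mu$ costs $Cc^2M\pi_M=C\kappa n\pi_M$.

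For $x\in B_0$ and $J\ne0$ we have

$$\Phi\ge\Phi_*:=\frac{c^2v(0)N_{B_0}}{2n},\qquad\Phi_*+|\nabla\Phi|\le C\kappa.$$

Put $G=\Phi-\Phi_*$. The Hermitian part of $yG$ differs from $\sqrt G\,y\sqrt G\ge0$ by the kernel $\frac12\check y(x-x')(\sqrt{G(x)}-\sqrt{G(x')})^2$, where $\check y$ is the Yukawa kernel of $y$. This kernel is at most $C\kappa|x-x'|\check y(x-x')$, so its operator norm is at most $C\kappa^{1/2}$.

Thus the average of $(\xi,y(p^2/2+\Phi_*)\xi)$ is at most $C(\kappa n+\kappa^{1/2}M)\pi_M$. Since $y(p^2/2+\Phi_*)\ge\min(\kappa/2,\Phi_*)\ge\Phi_*/C$ and $\kappa\ge M/n$, we obtain

$$\big\langle N_{B_1}^2\,1(M\le\mathcal N\le2M)\big\rangle\le Cn^{1/2}M^{3/2}\pi_M.\tag{15}$$

Multiply by $(2M)^{m-2}$ and sum over $M=n,2n,4n,\dots$. This gives $\langle N_{B_1}^m\rangle\le n^m+C_mn^{1/2}\langle\mathcal N^{m-1/2}\rangle$. Translation invariance gives $\langle\mathcal N^m\rangle\le C_m\langle N_{B_1}^m\rangle$. Hölder's inequality now yields (14).

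### Comparison with the ideal gas

Put $\delta\rho=\psi^+\psi-n$ and $Q=\frac12\iint U(x-x')\delta\rho(x)\delta\rho(x')\ge0$. Up to a constant and a multiple of $N$, $K$ equals $H_0+Q$. Hence $\mathcal G$ minimizes $\langle H_0+Q\rangle-T\mathcal S$ among states of mean density $n$, where $\mathcal S$ is the entropy.

Take a trial state with independent occupation numbers. They are geometric with mean $f_p^{id}$ for $|p|>k_0$, and zero for $0<|p|\le k_0$. The remaining particles occupy $p=0$ with a Poisson distribution. If $f'_p$ are the mean occupations, then $\langle|\rho_k|^2\rangle=\sum_pf'_p(1+f'_{p+k})$ for $k\ne0$, and the variance of $N$ is $O(V)$. As $V\to\infty$, the mean of $Q/V$ is therefore at most

$$\frac{c^2}{2n}\int_kw(k)\Big[n+2nf_k^{id}+\int_pf_p^{id}f^{id}_{p+k}\Big]\le Cc^2\Big(1+T+\frac{T^2}n\Big),$$

where we used $f_p^{id}\le T/p^2$. Letting $k_0\to0$, and writing $\lambda=n^{-1/12}$, we find

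$$\langle H_0+Q\rangle-T\mathcal S\le V\Big[\mu_0n+T\!\int_p\ln\big(1-e^{-(p^2-\mu_0)/T}\big)+C\lambda^4c^2n\Big].\tag{16}$$

Let $\mathcal G_\nu$ be the ideal-gas state with chemical potential $\mu_0-\nu$, where $\nu=\lambda^4c^2$. Its occupations satisfy $\gamma_p\le T/(p^2+\nu)$. In terms of the relative entropy $\mathcal S(\mathcal G|\mathcal G_\nu)\ge0$, (16) gives

$$\langle Q\rangle+T\mathcal S(\mathcal G|\mathcal G_\nu)\le C\lambda^4c^2nV,\qquad\langle H_0\rangle\le C(T+\lambda^4c^2)nV.\tag{17}$$

The second bound uses $\langle H_0/2+TN\rangle-T\mathcal S\ge-CT^{5/2}V$.

Denote by $d\Gamma(b)$ the second quantization of a one-particle operator $b$. Let $b_1,\dots,b_I$, with $I\le V$, be commuting Hermitian operators. Suppose that every signed sum $b=\sum\pm b_i$ obeys $\|b\|\le1$ and $|(\xi,b\xi)|\le c^{-1}\|\xi\|\|\nabla\xi\|$. We claim that

$$\sum_i\big\langle|d\Gamma(b_i)-\operatorname{tr}\gamma b_i|\big\rangle\le C\lambda^{1/2}nV\qquad\text{if }T>\lambda c^2.\tag{18}$$

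Put $t=\lambda^3c^2/T\le\lambda^2$ and $Y=\gamma^{1/2}(e^{tb}-1)\gamma^{1/2}$. Then $\|Y\|\le tT/(c\sqrt\nu)+t^2T/\nu\le2\lambda$, and so

$$\ln\operatorname{Sp}\mathcal G_\nu e^{t\,d\Gamma(b)}=-\operatorname{tr}\ln(1-Y)\le t\operatorname{tr}\gamma b+Ct^2\operatorname{tr}(\gamma+\gamma^2).$$

We use the entropy inequality $\langle X\rangle\le\mathcal S(\mathcal G|\mathcal G_\nu)+\ln\operatorname{Sp}\mathcal G_\nu e^X$, with $X$ equal to $t$ times the sum of moduli in (18). The $b_i$ commute, so $e^X$ is at most the sum of the exponentials over the $2^I$ choices of signs. The left side of (18) is thus at most

$$\frac{\mathcal S(\mathcal G|\mathcal G_\nu)+V}t+CtV\Big(n+\frac{T^2}{\sqrt\nu}\Big)\le CnV\Big(\lambda+\frac{\lambda cT}n\Big).$$

Since $c^2<T/\lambda$ and $T^{3/2}\le Cn$, this proves (18).

As a first consequence, every function with $|\phi|+c|\nabla\phi|\le1$ satisfies

$$\Big|V^{-1}\sum_pf_p\phi(p)-n_0\phi(0)-\int_pf_p^{id}\phi(p)\Big|\le C\lambda^{1/2}n.\tag{19}$$

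It suffices to take $\phi$ real with $\phi(0)=0$. For $T>\lambda c^2$, use (18) with $I=1$ and $\int_p(f_p^{id}-\gamma_p)\le CT\sqrt\nu\le C\lambda^{3/2}n$. For $T\le\lambda c^2$, both the sum and the integral are small, by $|\phi|\le|p|/c$ and the kinetic energy bound in (17).

## III. Equations of motion and their decoupling

We introduce an auxiliary parameter $A\ge\Lambda$ and two notations:

$$x\lesssim y\ \text{ means }\ |x|\le C\Lambda^Cy,\qquad x\prec y\ \text{ means }\ |x|\le CA^Cy.$$

We also put

$$\epsilon=n^{-1/(6\ell+6)},\qquad\delta=C\Lambda^CA^{-1/2}+CA^C\epsilon^{1/2}.$$

The constants may grow from line to line. Only finitely many occur, so we can choose $A=n^{4\alpha}$ with $\alpha>0$ so small that $A^C\epsilon^{1/2}\le A^{-1/2}$ for all of them. If $n\ge\Lambda^{C_0}$ with $C_0$ large, then $A\ge\Lambda$ and $\delta\le n^{-\alpha}$.

### Local operators

For a one-particle operator $b=\int d^3k\,e^{ikx}b_k(p)$ define

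$$\|b\|_m=\int d^3k\,(1+|k|)^m\max_{0\le j\le m}\sup_pc^j|\nabla^jb_k(p)|.\tag{20}$$

The norm $\|b\|_m^*$ is defined in the same way, with the extra weight $1+|p|/c$ in the terms with $j\ge1$.

We call $b$ *local* if $\|b\|_m\prec1$ and $b=1_Bb1_B$ for a ball $B$ about the origin of radius $\prec1$. We call it *regular* if also $\|b\|_m^*\prec1$. Such operators act in the same way in a large box and in infinite space. Both classes are preserved by adjoints and by translations $b\mapsto b_s$ with $|s|\prec1$.

One has

$$[b,d]=\iint d^3k\,d^3l\;e^{i(k+l)x}\Big\{[b_k(p+l)-b_k(p)]d_l(p)-b_k(p)[d_l(p+k)-d_l(p)]\Big\}.\tag{21}$$

Writing each difference as the integral of a gradient gives

$$c\|[b,d]\|_{m-2}\le C\|b\|_m\|d\|_m,\qquad\|[[b,p^2],d]\|_{m-4}\le C\|b\|_m^*\|d\|^*_m.\tag{22}$$

The first bound also holds with all norms starred. For the second, note that $[b,p^2]$ has coefficients $-(2k\cdot p+k^2)b_k(p)$. Their derivatives are bounded in $p$, and their linear growth is cancelled in (21) by the decay of $\nabla d_l$. We start with $m=20$. The commutators used below never reduce $m$ below 2, so we suppress this index.

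A *density factor* and a *field factor* are, respectively,

$$D(b)=n^{-1}\big(d\Gamma(b)-\langle d\Gamma(b)\rangle\big),\qquad\beta(h)=n^{-1/2}\int h\psi\,dx\ \text{ or its adjoint}.\tag{23}$$

Here $b$ is local, and $h$ has support radius and Sobolev $H^m$ norm $\prec1$. A density factor is regular if $b$ is, and every field factor counts as regular. **Field factors are admitted only when $c\le\Lambda$ and $n_0\ge n/\Lambda$.** They are not needed in Sec. IV.

A *monomial* is a product of a bounded number of factors, possibly none. A *polynomial* is a sum or integral of monomials with total absolute weight $\prec1$. By (22) and the canonical commutation relations, $nc[Z,Z']$ is a polynomial of degree at most one for any factors $Z,Z'$. It is regular if both factors are.

Each factor is bounded by $CA^C(1+N_B/n)$ and changes $N_B$ by at most one. Hence (14) gives $\langle W\rangle\prec1$ for every monomial $W$. For $b=1_Bb$ we have $d\Gamma(b)=\int_B\psi^+\,b\psi\,dx$, and the Schwarz inequality gives

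$$|\langle W\,d\Gamma(b)\rangle|^2\le\langle WN_BW^+\rangle\;V^{-1}\sum_pf_p\|be^{ipx}\|^2.\tag{24}$$

### Smallness of fluctuations

Call a factor *small* if $\langle Z^+Z\rangle\prec\epsilon^2$. We show that every density factor is small.

Write $b=h+b'$, where $h(x)=\int e^{ikx}b_k(0)\,d^3k$. The function $h$ is the image of the constant 1 under $b$, so it is supported in $B$. By (20), $\|b'\xi\|\prec c^{-1}\|\nabla\xi\|$. Since $b'$ annihilates functions that are constant on $B$, a cutoff and the Poincaré inequality improve this to $\|b'\xi\|\prec c^{-1}\|\nabla\xi\|_{L^2(2B)}$.

If $T\le\lambda c^2$, take $W=d\Gamma(b')^+$ in (24) and use (17). This gives $\langle D(b')^+D(b')\rangle\prec\lambda^{1/2}$.

If $T>\lambda c^2$, take the real or imaginary part of $b'$, divided by $CA^C$. Apply (18) to $I$ translates of it with disjoint balls $2B$, where $V\prec I\le V$. Each operator $X=n^{-1}(d\Gamma(b_i)-\operatorname{tr}\gamma b_i)$ then obeys $\langle|X|\rangle\prec\lambda^{1/2}$. By (14),

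$$\langle X^2\rangle\le\langle|X|\rangle^{1/2}\langle|X|^3\rangle^{1/2}\prec\lambda^{1/4}\le\epsilon^2.$$

So $D(b')$ is small in both cases.

For the remaining part, $\langle D(h)^+D(h)\rangle=\int|\hat h|^2d\sigma$, where $\sigma$ has mass $\langle|\delta\rho_k|^2\rangle/(nV)^2$ at $k$. By (17), $\int w\,d\sigma\le Cn^{-1/3}$. By (14), applied with a modulated bump function, $\sigma$ gives every unit ball a mass at most $C$. We have $|\hat h|\prec(1+k^2)^{-1}$. Splitting the integral at $|k|=\epsilon^{-2}$ and using (6) gives

$$\int|\hat h|^2d\sigma\prec\epsilon^{-2\ell}n^{-1/3}+\epsilon^2=2\epsilon^2,$$

as required.

For a field factor, (19) and $f_p^{id}\le T/p^2$ give

$$\langle\beta(h)^+\beta(h)\rangle-\frac{n_0}n\Big|\int h\Big|^2\prec\epsilon^2.\tag{25}$$

Thus $\beta(h)$ and its adjoint are small if $\int h=0$.

A small factor in a monomial can be commuted to the right end at a cost $\prec1/n$. The Schwarz inequality then gives

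$$\langle W\rangle\prec\epsilon\qquad\text{if $W$ contains a small factor.}\tag{26}$$

### Equations of motion

A multiple of $|x|^{25}$ is a fundamental solution of $(\nabla^2)^{14}$. Cutting it off gives $\delta(x)=(\nabla^2)^{14}h_1+h_2$ with $h_1,h_2$ compactly supported. Hence $v=\sum_{i=1}^2h_i*h_i'$, where $h_1'=(\nabla^2)^{14}v$ and $h_2'=v$. All four functions are real, even and of class $C^{24}$.

Let $D_{is}$ and $D'_{is}$ be the translates by $s$ of $D(h_i)$ and $D(h_i')$. Then

$$Q=\frac{nc^2}2\sum_i\int ds\,D_{is}D'_{is},\tag{27}$$

$$\mathcal LD(b)=n^{-1}d\Gamma([b,p^2])+\frac{nc^2}2\sum_i\int ds\,\Big\{[D(b),D_{is}]D'_{is}+D_{is}[D(b),D'_{is}]\Big\},\tag{28}$$

$$\mathcal L\beta(h)=-\beta(\nabla^2h)+(c^2-\mu)\beta(h)+c^2\sum_i\int ds\,D'_{is}\,\beta(hh_{is}).\tag{29}$$

Fix a smooth, compactly supported $\eta\ge0$ with $\int\eta=1$, and write $\beta=\beta(\eta)$. Inequality (13) with $E=0$, applied to $\beta$ and $\beta^+$, gives

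$$\langle\beta^+\mathcal L\beta\rangle\le T\|\eta\|^2/n\le\langle(\mathcal L\beta)\beta^+\rangle.$$

The first and third terms of (29) contain small factors, and $\langle\beta\beta^+\rangle\ge\langle\beta^+\beta\rangle\ge1/(2\Lambda)$ by (25). Therefore, whenever field factors are admitted,

$$\mu-c^2\prec\epsilon.\tag{30}$$

The interaction term in (28) is $c$ times a polynomial. By (22) and (28)–(30), $n[\mathcal LZ,Z']$ is a polynomial for any regular factors $Z,Z'$. If both are density factors, it contains only density factors. In particular $\mathcal E(Z)\prec1/n$.

### The decoupling estimate

Let $Z=Z_1\cdots Z_k$ and $Z'=Z_1'\cdots Z_l'$ be regular monomials. Write $Z_{<i}$ and $Z_{>i}$ for the products before and after $Z_i$. The Leibniz rule gives

$$n\langle[\mathcal LZ,Z']\rangle=\sum_{i,j}\big\langle Z'_{<j}Z_{<i}\;n[\mathcal LZ_i,Z_j']\;Z_{>i}Z'_{>j}\big\rangle+\mathcal R.\tag{31}$$

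The remainder $\mathcal R$ collects the terms in which $\mathcal L$ and the commutator act on different factors of $Z$. In each of them we move $\mathcal LZ_i$ to the right end, at a cost $\prec1/n$. What remains is a combination, of total weight $\prec1$, of terms $c^{-1}\langle W\mathcal LZ_i\rangle$ with $W$ a regular monomial.

We bound these in two steps. First, $\|[b,p^2]e^{ipx}\|\prec c+|p|$, so (24), (17), (28) and (29) give $\langle W\mathcal LZ_i\rangle\prec cn^{1/3}$. Inserting this in (31) shows that $\mathcal E(W)\prec n^{-2/3}$ for every regular monomial.

Second, put $\bar P=\max(P_j,P_k)$. For $\omega_{jk}\ne0$,

$$\frac{\omega_{jk}^2\bar P^2}{e_{jk}}=\frac{|\omega_{jk}|\bar P}{1-e^{-|\omega_{jk}|/T}}\le(|\omega_{jk}|+T)\bar P\le e_{jk}+2T\bar P.$$

The Schwarz inequality in the spectral sum now gives

$$|\langle W\mathcal LZ_i\rangle|^2\le\mathcal E(Z_i)\Big(\mathcal E(W)+2T\langle W^+W+WW^+\rangle\Big)\prec n^{-1/3}.\tag{32}$$

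Consequently $\mathcal R\prec\epsilon$.

Define $[Z]_q=\int ds\,e^{-iqs}Z_s$, where $Z_s$ is the translate of $Z$. By translation invariance,

$$\mathcal E([Z]_q)=V\int ds\,e^{iqs}\langle[\mathcal LZ,Z_s^+]\rangle,\tag{33}$$

and only $|s|\prec1$ contributes. So $\mathcal E([Z]_q)\prec V/n$ for every regular monomial. In the same way $\langle[[Z]_q,[Z']_q^+]\rangle\prec V/(nc)$.

If $Z$ contains two small factors, one of them survives in every term of these commutators. By (26), both bounds then gain a factor $\epsilon$. With (11) we obtain

$$\langle\langle[Z]_q|[Z']_q^+\rangle\rangle\prec\frac V{nc^2}\times\begin{cases}1&\text{for all regular monomials }Z,Z',\\ \epsilon^{1/2}&\text{if moreover $Z$ has two small factors.}\end{cases}\tag{34}$$

This estimate takes the place of a C-number assumption.

## IV. The density–density function and collective excitations

For a function $\phi(p)$ put

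$$\rho_q[\phi]=\sum_p\phi(p)a^+_{p-q}a_p,\qquad b_\phi=\eta e^{-iqx}\phi(p),\qquad\Pi_\phi=V^{-1}\sum_pf_p[\phi(p+q)-\phi(p)].$$

Then $\rho_q[\phi]=n[D(b_\phi)]_q$ and $\langle[\rho_q[\phi],\delta\rho(x)]\rangle=\Pi_\phi e^{-iqx}$. Also $[\rho_q[\phi],H_0]=\rho_q[\Omega\phi]$, where $\Omega(p)=2p\cdot q-q^2$.

The natural choice $\phi=1/(z-\Omega)$ is not regular, because its gradient does not decay along the plane $p\perp q$. We therefore treat the fast particles near that plane separately. With $p_\parallel=p\cdot q/|q|$, set

$$S=p^2+A^2p_\parallel^2+A^4c^2,\qquad r_0=\frac{p^2}S,\qquad\varphi_0=\frac{1-r_0}{z-\Omega}.$$

By (8), $c+|p_\parallel|\lesssim|z-\Omega|$. Hence

$$|\nabla r_0|\le\frac C{Ac},\qquad|p_\parallel\partial_\parallel r_0|\le C,\qquad|\varphi_0|+c|\nabla\varphi_0|\lesssim\frac1{c+|p_\parallel|}.\tag{35}$$

The function $S\varphi_0$ depends only on $p_\parallel$. It is $\prec c+|p|$, and its derivatives of order $j\ge1$ are $\prec c^{1-j}$. Since $\nabla^jS^{-1}\prec(c+|p|)^{-2-j}$,

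$$\varphi_0\prec(c+|p|)^{-1},\qquad\nabla^j\varphi_0\prec c^{1-j}(c+|p|)^{-2}\quad(j\ge1).\tag{36}$$

To obtain a kernel of finite range, take a fixed Schwartz probability density whose Fourier transform is supported in the unit ball. Rescale it to width $c/A$, call the result $\tau(k)$, and put $\varphi=\varphi_0*\tau$. The operator $\varphi(p)$ has range at most $A$, and $\varphi$ still obeys (36). Moreover

$$(z-\Omega)\varphi=1-r,\qquad r=r_0*\tau+2(q\cdot k\,\tau)*\varphi_0.\tag{37}$$

By (36), the operators $cb_\varphi$, $[b_\varphi,p^2]$ and $b_r$ are regular. By (35),

$$r\lesssim r_0+A^{-1},\qquad\nabla r\lesssim(Ac)^{-1},\qquad p_\parallel\partial_\parallel r\lesssim1.\tag{38}$$

The angular mean of $r_0$ is at most $\pi/(2A)$, and $r_0(0)=0$. So (19) gives

$$V^{-1}\sum_pf_p\,(r_0+A^{-1})\le Cn(A^{-1}+\epsilon).\tag{39}$$

Now take $b=b_\varphi$ in (28), and split each commutator in the braces into its average and a fluctuation. The averages give a term $D(h_\varphi)$, with $h_\varphi$ a regular function of $x$. The fluctuations give a polynomial $\mathcal B$ in which every monomial consists of two regular density factors. Since $\langle d\Gamma([b,p^2])\rangle=0$,

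$$(z-\mathcal L)D(b_\varphi)=D(d)-\mathcal B,\qquad d=zb_\varphi-[b_\varphi,p^2]-h_\varphi.\tag{40}$$

By construction,

$$n[D(h_\varphi)]_q=\iint U(x-x')\,\Pi_\varphi e^{-iqx}\,\delta\rho(x')\,dx\,dx'=u(q)\Pi_\varphi\rho_q.$$

Equations (9), (37) and (40) therefore yield the exact relation

$$\big(1-u(q)\Pi_\varphi\big)\chi=\Pi_\varphi+V^{-1}\big\langle\big\langle\rho_q[r]+n[\mathcal B]_q\,\big|\,\rho_q^+\big\rangle\big\rangle.\tag{41}$$

By (34), the term with $\mathcal B$ is $\prec\epsilon^{1/2}n/c^2$.

For $X=\rho_q[r]$ we estimate $\mathcal E(X)$ directly. Its kinetic part is $\sum_pf_p[G(p+q)-G(p)]$ with $G=\Omega|r|^2$. By (38) and (39), this is $\lesssim nV(A^{-1}+\epsilon)$. Its interaction part is the average of

$$\frac{nc^2}2\sum_i\int ds\,\Big\{[X,D][D',X^+]+[D,X^+][X,D']+[[X,D],X^+]D'+D[[X,D'],X^+]\Big\},$$

where $D=D_{is}$ and $D'=D'_{is}$.

Each of the last two terms is $c^{-2}$ times a polynomial times a small factor, so its average is $\prec c^{-2}\epsilon$. Each single commutator is its average plus $c^{-1}$ times a combination of small factors. That average is at most $C|\Pi_r|/n\lesssim1/(Ac)$. Altogether

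$$\mathcal E(\rho_q[r])\le\delta^2nV.\tag{42}$$

By (11) and (12), the whole last term of (41) is at most $\delta n/c^2$ in modulus.

Next we identify $\Pi_\varphi$. The function (3) is $\Pi=n_0\phi_z(0)+\int_pf_p^{id}\phi_z(p)$, where

$$\phi_z(p)=\frac1{z-\Omega(p+q)}-\frac1{z-\Omega(p)},\qquad\phi_z\lesssim(c+|p_\parallel|)^{-2},\qquad\nabla\phi_z\lesssim c^{-3}.\tag{43}$$

The gradient of $r/(z-\Omega)$ is $\lesssim c^{-2}(r_0+A^{-1})$. Hence (19), (37) and (39) give $|\Pi_\varphi-\Pi|\le\delta n/c^2$.

It remains to bound the denominator. Symmetrizing (3) under $p\to-p-q$ gives $\Pi=\int d\varsigma(\omega)/(z^2-\omega^2)$, where $\varsigma$ is a positive measure of mass $2n\varepsilon_q$. By the formula for a rank-one perturbation in $L^2(\varsigma)$,

$$\frac\Pi{1-u\Pi}=\Big(1,\big(z^2-\omega^2-u|1)(1|\big)^{-1}1\Big).$$

Since $u(q)\ge0$, the modulus of the right side is at most $2n\varepsilon_q/(\operatorname{Im}z)^2$. Thus

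$$|1-u(q)\Pi|^{-1}\le3\Lambda^4.\tag{44}$$

Also $\chi\lesssim n/c^2$ by (11) and (12). We may therefore replace $\Pi_\varphi$ by $\Pi$ in (41) and divide by $1-u\Pi$. This proves the first result.

> **Theorem 1.** Let $v$ be as in Sec. II. There are $\alpha>0$ and $C_0$, depending only on $v$ and $\theta$, with the following property. Let $\Lambda\ge2$, $n\ge\Lambda^{C_0}$, $nu(0)\ge1$ and $0<T\le\theta T_0$. Then, for all sufficiently large $V$ and all $q,z$ satisfying (8),
> $$\Big|\chi(q,z)-\frac{\Pi(q,z)}{1-u(q)\Pi(q,z)}\Big|\le\frac{n^{-\alpha}}{u(0)}.\tag{45}$$

The natural scale of $\chi$ is $1/u(0)$. The theorem covers three regimes.

**Weak coupling or strong degeneracy.** The angular mean of $(c+|p_\parallel|)^{-2}$ is $1/[c(c+|p|)]$. By (43), the thermal part of $\Pi$ obeys

$$u(0)\int_pf_p^{id}\phi_z\lesssim\min\big\{(T/T_0)^{3/2},\,(c^2/T_0)^{1/4}\big\}.\tag{46}$$

So (1) holds for $T\ll T_0$ at every $c\ge1$. When $nu(0)\ll T_0$ it holds at every temperature considered, with $n_0=n_0(T)$.

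The function $z\chi$ is the Stieltjes transform of the positive measure whose mass is the $f$-sum $2n\varepsilon_q$. At fixed $c$, $q$ and $T/T_0$, exactly the fraction $n_0/n$ of that sum concentrates at $\pm\omega(q)$ as $n\to\infty$.

**Strong coupling.** By (43), $u(0)|\Pi-n\phi_z(0)|\lesssim\sqrt T/c$. For $nu(0)\gg T$, formula (1) therefore holds with the total density $n$ in place of $n_0$, even above $T_0$. This includes a fixed, unscaled potential at high density.

**Kac limit.** Let the range of the potential tend to infinity at fixed physical density, temperature and $u(0)$. Then $c^2$, $T$ and $T_0$ are comparable, and both terms of $\Pi$ survive. In this regime (45) gives collisionless sound, including its Landau damping on the thermal cloud.

## V. One-particle excitations, absence of the gap and the distribution function

Now let $c\le\Lambda$ and $n_0\ge n/\Lambda$. We have $a_q=\sqrt{n/V}\,[\beta(\eta e^{-iqx})]_q$. Define

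$$\{Z\}=\sqrt{n/V}\,\langle\langle[Z]_q|a_q^+\rangle\rangle,\qquad F[\phi]=\{D(b_\phi)\beta\}.$$

The operator $\beta$ stands where the usual theory has the number $\sqrt{n_0/n}$. All these Green functions are gauge invariant. By (34), $\{Z\}\prec1$ for regular monomials, and $\{Z\}=O(\delta)$ if two factors are small.

We first need a reduction rule. Suppose that $b$ and $b_\phi$ are regular and that $\int ds\,e^{-iqs}b_s=e^{-iqx}\phi(p)$. Then

$$\{D(b)\beta(h)\}=F[\phi]\int h+O(\delta).\tag{47}$$

Indeed, $\beta(h)-\beta\int h$ is small, so we may take $h=\eta$. The difference $b'=b-b_\phi$ satisfies $\int ds\,e^{-iqs}b'_s=0$. Inserting $1=\int ds\,\eta_s$, we get

$$[D(b')\beta]_q=\int ds\,\big[D(\eta_sb')(\beta-\beta_s)\big]_q.$$

Only $|s|\prec1$ contributes, and both factors on the right are regular and small. This proves (47).

The equation of motion for $a_q$ is

$$(z-\varepsilon_q+\mu-c^2)g=1+c^2\sum_i\{D(h_i')\beta(h_ie^{-iqx})\}.$$

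Since $\sum_i\hat h_i(q)\hat h_i'(q)=w(q)$, equations (30) and (47) give

$$(z-\varepsilon_q)g=1+nu(q)F[1]+O(\delta).\tag{48}$$

To find $F[1]$, we use (40):

$$(z-\mathcal L)\big(D(b_\varphi)\beta\big)=D(d)\beta-\mathcal B\beta-D(b_\varphi)\mathcal L\beta.\tag{49}$$

By (29), every monomial in the last two terms has either two small factors or the coefficient $\mu-c^2$. These terms contribute $O(\delta)$. The operator $d$ satisfies the hypothesis of (47) with $\phi=1-u(q)\Pi_\varphi-r$.

For the inhomogeneous term of (9), note that $\langle D\rangle=0$ and $[D(b_\phi),a_q^+]=(nV)^{-1/2}\phi(q)\beta^+$. Hence

$$\sqrt{n/V}\,\big\langle\big[[D(b_\phi)\beta]_q,a_q^+\big]\big\rangle=\phi(q)\langle\beta^+\beta\rangle.\tag{50}$$

Equation (49) thus gives

$$\big(1-u(q)\Pi_\varphi\big)F[1]-F[r]=\varphi(q)\langle\beta^+\beta\rangle+O(\delta).\tag{51}$$

To estimate $F[r]$, apply (31) and (33) to $Z=D\beta$ with $D=D(b_r)$. Every term contains a small factor except $\langle\beta_s^+\,n[\mathcal LD,D_s^+]\,\beta\rangle$. The middle operator is a polynomial in density factors. By (26) we may replace it by its average, and replace $\beta_s$ by $\beta$. Since $\langle\beta^+\beta\rangle\le1$, (42) gives

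$$\frac nV\mathcal E([D\beta]_q)\le\frac{\mathcal E(\rho_q[r])}{nV}+CA^C\epsilon\le\delta^2.$$

Also $r(q)\lesssim1/A$, and $\mathcal E(a_q)\lesssim1$ by (12) and (30). So (11) and (50) give $F[r]=O(\delta)$.

We now use (25), (37) and (44) in (51), and insert the result in (48):

$$g=\frac1{z-\varepsilon_q}+\frac{n_0u(q)}{(z-\varepsilon_q)^2\,\big(1-u(q)\Pi\big)}+O(\delta).\tag{52}$$

The two Green functions have the same dielectric denominator. By (46),

$$1-u(q)\Pi=\frac{z^2-\omega^2(q)}{z^2-\varepsilon_q^2}+O(\delta).$$

On substitution in (52) the pole at $z=\varepsilon_q$ cancels, and we obtain the second result.

> **Theorem 2.** Under the conditions of Theorem 1, suppose also that $nu(0)\le\Lambda^2$ and $n_0\ge n/\Lambda$. Then
> $$\Big|g(q,z)-\frac{z+\varepsilon_q+n_0u(q)}{z^2-\omega^2(q)}\Big|\le n^{-\alpha}.\tag{53}$$

Our energies are measured from $\mu$, and those of [2] from $nu(0)$. By (30) the two conventions agree in the limit.

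To read off the spectrum, write $zg-1=\int dm_q(\omega)/(z-\omega)$. By (9) and (10), $m_q$ is a positive measure of mass $\mathcal E(a_q)$. By (12), (19) and (30), this mass is $E_q+O(\delta)$.

Let $V\to\infty$ and then $n\to\infty$, with $c$ and $q\ne0$ fixed and $T/T_0$ tending to a limit in $[0,1)$. By (53) the Stieltjes transforms converge, and so, weakly,

$$m_q\to\frac{E_q+\omega(q)}2\,\delta_{\omega(q)}+\frac{E_q-\omega(q)}2\,\delta_{-\omega(q)}.\tag{54}$$

All the weight lies on the Bogolyubov branch, which vanishes as $q\to0$. None lies at $E_q$, since $E_q>\omega(q)$.

This also explains the origin of (2). The energy $E_q$ is the first moment of the spectral function, so a one-pole approximation places its pole there. The pole at $-\omega(q)$ was lost in [2] by dropping the term $a^+_{-q}a_0a_0$ from the equation of motion. That term has as many zero-momentum operators as the retained term $a_0^+a_qa_0$, and its Green function with $a_q^+$ is gauge invariant.

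Finally, the spectral sum for the distribution function gives

$$2f_q+1\ge\int\frac{\coth(\omega/2T)}\omega\,dm_q(\omega).$$

The integrand is at least $\max(1/|\omega|,\,2T/\omega^2)$. In the limit (54), therefore,

$$\liminf f_q\ge\frac12\Big(\frac{E_q}{\omega(q)}-1\Big)>0,\qquad\liminf\frac{f_q+1/2}T\ge\frac{E_q}{\omega^2(q)}\ge\frac1{2\varepsilon_q}.\tag{55}$$

Bounds of this kind are known when a condensate is assumed [13]. Here they follow without that assumption. Contrary to [2], $f_q$ does not vanish as $T\to0$, and its $1/q^2$ growth is not removed.

## VI. Conclusions

For a Bose gas with many particles within the range of a potential satisfying (6), we have proved the following in the thermodynamic limit.

A) The density–density Green function is the random-phase expression (3), pointwise in the wave vector, with a power-law error. The bound is uniform for $nu(0)\ge1$ and $0<T\le\theta T_0$.

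B) Formula (1), derived formally in [2] for $T\to0$, holds at all $T<T_0$ when the coupling is weak. At strong coupling $n_0$ must be replaced by $n$.

C) At weak coupling and below $T_0$, the one-particle Green function has the same poles as the density–density function. There is no branch with the gap $n_0u(0)$.

D) The distribution function retains the quantum depletion and the $1/q^2$ growth.

E) None of these results requires anomalous averages, a C-number substitution or a condensation hypothesis.

The estimates resolve wave vectors and frequencies down to a small negative power of $n$. They do not reach $q\to0$ at fixed $n$, so they neither prove long-range order nor exclude a gap that vanishes as $n\to\infty$. The exponent $\alpha$ and the smoothness required of $v$ have not been optimized. Theorem 2, unlike Theorem 1, does not cover the Kac and strong-coupling regimes.
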